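\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ub}{\bar u}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dF}{d_{\mathcal F}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Conformally Flat Manifolds of Small ADM Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the total volume of the gravity wells in a conformally flat outermost region of nonnegative scalar curvature. We deduce the volume preserving intrinsic flat stability of the Positive Mass Theorem for these three dimensional manifolds, with the optimal rate $m\log(1/m)$. This covers all geometrostatic manifolds, with no condition on the number or positions of the black holes. The corresponding statement fails in every dimension $n\ge4$.
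\end{abstract}

\maketitle

\section{Introduction}

A geometrostatic, or Brill--Lindquist, manifold is $\R^3\setminus\{p_1,\dots,p_N\}$ with the metric $g=(\chi\psi)^2\delta$, where $\delta$ is the Euclidean metric and
\[
\chi=1+\sum_i\frac{\alpha_i}{|x-p_i|},\qquad \psi=1+\sum_i\frac{\beta_i}{|x-p_i|},\qquad \alpha_i,\beta_i>0 .
\]
Its ADM mass is $m=\sum(\alpha_i+\beta_i)$. We can write $g=u^4\delta$, and $u=\sqrt{\chi\psi}$ is superharmonic on $\R^3$. By \cite[Lemma 4.1]{HI}, the part of the manifold outside all closed minimal surfaces therefore belongs to the following class.

\begin{defn}\label{def-class}
A \emph{conformally flat outermost region} is a connected manifold $M'=\R^3\setminus\inte\Omega$ with a metric $g=u^4\delta$, where $\Omega$ is a compact smooth domain, possibly empty or disconnected, such that
\begin{enumerate}
\item $u:\R^3\to(0,\infty]$ is superharmonic, and is smooth in a neighborhood of $M'$;
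\item $g$ is asymptotically flat in the standard coordinates, with integrable scalar curvature;
\item $\partial M'$ is minimal, and the interior of $M'$ contains no closed minimal surface.
\end{enumerate}
\end{defn}

The class also contains the outermost region of every metric $u^4\delta$ on $\R^3$ that satisfies (2) and has nonnegative scalar curvature. We do require that $u$ extend superharmonically behind the horizon $\partial M'$. The Riesz decomposition and the flux formula for the ADM mass give a measure $\mu\ge0$ with
\begin{equation}\label{riesz}
u(x)=1+\int\frac{d\mu(y)}{|x-y|},\qquad m=2\mu(\R^3).
\end{equation}
Thus $m\ge0$, and $m=0$ only for Euclidean space, as the Positive Mass Theorem \cite{SY} requires. From now on $m>0$.

Lee and Sormani \cite{LS} conjectured that outermost regions with nonnegative scalar curvature and $m\to0$ converge to Euclidean space in the intrinsic flat sense, when viewed from points that do not sink into deep wells. They proved this under rotational symmetry, and graphs were treated in \cite{HLS,HLP}. Some restriction on the manifolds is needed, because Kazaras and Xu \cite{KX} have constructed such sequences whose pointed limit is a pulled string space. For general manifolds, Dong and Song \cite{DS} proved measured Gromov--Hausdorff convergence after the removal of a set of small boundary area; see \cite{WZ} for higher dimensions. That conclusion does not bound the volume of the removed set.

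The closest earlier result is due to Sormani and Stavrov Allen \cite{SS}. They proved the conjecture for geometrostatic manifolds under two hypotheses. The first is $m/\sigma\to0$, where $\sigma$ is the least of the numbers $|p_i-p_j|$ and $|p_i|$. The second restricts the accumulation points of the radii $|p_i|$. Their rate for unit balls is at best $m^{1/6}$. Benko and Stavrov Allen \cite{BS} later studied limits of well separated lattices of black holes. In both papers the separation is used to locate the horizons one at a time.

We remove both hypotheses, allow every manifold of Definition~\ref{def-class}, determine exactly which base points are admissible, and obtain the optimal rate. Let $\ub(x,t)$ be the mean of $u$ over the Euclidean sphere $\partial B(x,t)$. Define
\begin{equation}\label{def-sD}
s(x,t)=t\,\ub(x,t)^2,\qquad D(x,r)=\int_0^r\ub(x,t)^2\,dt,\qquad D(x)=D(x,m).
\end{equation}
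We think of $s(x,t)$ as the size of $\partial B(x,t)$ in the metric $g$, and call $D(x)$ the \emph{depth} of $x$. It satisfies $m\le D(x)\le m\,u(x)^2$.

Throughout, $d$ is the Riemannian distance of $(M',g)$, its balls are $B_g(x,R)$, and subsets of $M'$ carry the restriction of $d$. Euclidean balls are written $B(x,R)$, and $|E|$ is Lebesgue measure. The letters $C$ and $c$ denote positive universal constants. Statements about the intrinsic flat distance $\dF$ of $B_g(x,R)$ refer to those $R$ for which this ball has finite perimeter, so that it is an integral current space. Almost every $R$ has this property.

\begin{thm}\label{thm-main}
Let $(M',g)$ be a conformally flat outermost region of mass $m$. Let $x\in M'$, $R>0$ and $\lambda=D(x)+m\log(2+R/m)$. Then
\begin{gather}
cR^2\min\{D(x),R\}-CmR^2\ \le\ \dF\big(B_g(x,R),B(0,R)\big)\ \le\ C\lambda\,(R^2+R^3),\label{main-F}\\
-C\lambda R^2\ \le\ \vol_g B_g(x,R)-\tfrac43\pi R^3\ \le\ CR^2\min\{m,R\}.\label{main-V}
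\end{gather}
Consequently, if $m_k\to0$, then $(M_k',g_k,x_k)$ converges to Euclidean space in the pointed intrinsic flat sense if and only if $D(x_k)\to0$. In that case the volumes of the balls converge as well.
\end{thm}

Pointed convergence means convergence of the balls of almost every radius. The condition $D(x_k)\to0$ holds whenever $u_k(x_k)$ is bounded. In the setting of \cite{SS} we have $u(0)\le1+m/(2\sigma)$, so their convergence theorem is a special case. The rate $m\log(1/m)$ cannot be improved, even under their hypotheses (Example~\ref{ex-sch}).

Without separation, wells can branch repeatedly at arbitrarily many scales. The main work is to show that their total volume is nevertheless bounded by a constant times that of one cylinder of radius $m$.

\begin{thm}\label{thm-wells}
In a conformally flat outermost region, all $x\in M'$ and $R>0$ satisfy
\[
\vol_g\big(B_g(x,R)\cap\{u>2\}\big)\le Cm^2R\qquad\text{and}\qquad \vol_gB_g(x,R)\le CR^3 .
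\]
\end{thm}

Sormani's recent survey states the stability conjecture for isoperimetric regions \cite[Conjecture 1.5]{So}. In our class that version also holds; see Remark~\ref{rmrk-intrinsic} for the choice of distance.

\begin{cor}\label{cor-iso}
Let $M_k'$ be conformally flat outermost regions with $m_k\to0$. Suppose that $E_k\subset M_k'$ maximizes volume among regions whose outer boundary has area $4\pi R^2$, and that the $E_k$ have uniformly bounded diameter. Then $\dF(E_k,B(0,R))\to0$ and $\vol_{g_k}E_k\to\frac43\pi R^3$.
\end{cor}

These results are special to dimension three.

\begin{thm}\label{thm-high}
For each $n\ge4$ there are smooth asymptotically flat metrics $g_k=u_k^{4/(n-2)}\delta$ on $\R^n$, with nonnegative scalar curvature, no closed minimal hypersurfaces and mass tending to $0$, and points $x_k$ with $u_k(x_k)\to1$, such that
\[
\vol_{g_k}B_{g_k}(x_k,1)\to\infty\qquad\text{and}\qquad\dF\big(B_{g_k}(x_k,1),B(0,1)\big)\to\infty .
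\]
\end{thm}

Section~\ref{sec-ex} shows by example that the estimates are sharp. Section~\ref{sec-min} studies the Euclidean shape of horizons and of Gromov's $\mu$-bubbles. In Section~\ref{sec-wells} we sweep out the wells by such bubbles and prove Theorem~\ref{thm-wells}. Theorem~\ref{thm-main} and Corollary~\ref{cor-iso} are proven in Section~\ref{sec-rigid}, and Theorem~\ref{thm-high} in the Appendix.

\section{Examples}\label{sec-ex}

\begin{example}\label{ex-sch}
The Schwarzschild outermost region has $u=1+m/(2|x|)$ and $M'=\{|x|\ge m/2\}$. Let $m$ be small and take a base point with $|x|=\sqrt m$. Then $D(x)\le4m$, and after translating $x$ to the origin we have $m/\sigma=\sqrt m$. On $\partial B(x,t)$ we have $u^2\ge1+m/(\sqrt m+t)$, so
\[
d(x,y)\ge|x-y|+m\log\big(1+|x-y|/\sqrt m\big).
\]
Hence $B_g(x,1)\subset B(x,1-cm\log(1/m))$. Since $u\le2$ on $M'$, the integral of $u^6-1$ over $B(x,1)\cap M'$ is at most $Cm$. By Lemma~\ref{lem-lower} below,
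\[
\dF\big(B_g(x,1),B(0,1)\big)\ \ge\ \tfrac43\pi-\vol_gB_g(x,1)\ \ge\ cm\log(1/m).
\]
So the logarithm is needed in both \eqref{main-F} and \eqref{main-V}.
\end{example}

\begin{example}\label{ex-rn}
Take one hole, so that $u^2=(1+\alpha/|x|)(1+\beta/|x|)$ and $M'=\{|x|\ge\sqrt{\alpha\beta}\}$. As $\beta\to0$, the region $\{u>2\}$ develops an arbitrarily long neck that approaches a round cylinder of radius $\alpha\approx m$. A ball of radius $R\ge m$ centered in the neck has volume at least $cm^2R$. So the first bound in Theorem~\ref{thm-wells} is sharp.
\end{example}

\section{Minimal Surfaces and $\mu$-Bubbles}\label{sec-min}

We first record properties of $u$. We then show that horizons and $\mu$-bubbles have bounded Euclidean total curvature, and derive area estimates for them. Finally we prove that $u$ cannot concentrate where two such surfaces are nearly flat and a definite distance apart.

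Dilating $\R^3$, or multiplying $u$ by a constant, only rescales $g$. Under these operations $d$, $s(x,t)$ and $D(x,r)$ scale as lengths. To use this freedom we allow any constant $a>0$ in place of the $1$ in \eqref{riesz}, until the end of Subsection~\ref{sub-local}.

\subsection{Estimates on the Conformal Factor}

By Newton's formula,
\begin{equation}\label{newton}
\ub(x,t)=a+\int\frac{d\mu(y)}{\max\{|x-y|,t\}} .
\end{equation}
So $\ub(x,t)$ is continuous and nonincreasing in $t$, it tends to $u(x)$ as $t\to0$, and $t\,\ub(x,t)$ is nondecreasing. Moreover
\begin{equation}\label{harnack}
u(z)\ge\ub(z,t)\ge\tfrac12\ub(x,t)\qquad\text{whenever }|x-z|\le t .
\end{equation}
Thus $\ub(x,t)$ and $s(x,t)$ change by a bounded factor if $t$ changes by a bounded factor, or if $x$ moves by a bounded multiple of $t$. We use this without comment. Note also that $D(x,r)$ is concave in $r$ and that $s(x,r)\le D(x,r)$.

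\begin{lem}\label{lem-pot}
Let $x\in\R^3$ and $t>0$.
\begin{enumerate}
\item The mean of $(u-a)^2$ over $B(x,t)$ is at most $C(\ub(x,t)-a)^2$.
\item There is $\rho\in(t,2t)$ with $\int_{\partial B(x,\rho)}u^4\,dA_\delta\le Cs(x,t)^2$.
\item If $x,z\in M'$, then $D(x,|x-z|)\le4d(x,z)$ and $D(x,t)\le4d(x,z)+4D(z,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) take $x=0$ and $t=1$, and let $k_y=|\cdot-y|^{-1}$. We have $\|k_y\|_{L^4(\partial B(0,\rho))}\le C|\rho-|y||^{-1/2}$, which is integrable in $\rho$. For $|y|\ge4$ we have $k_y\le2/|y|$ on $B(0,2)$. Hence
\[
\|k_y\|_{L^2(B(0,1))}+\int_1^2\|k_y\|_{L^4(\partial B(0,\rho))}\,d\rho\le\frac{C}{\max\{|y|,1\}} .
\]
Integrate against $\mu$, and use Minkowski's inequality and \eqref{newton}.

A path from $x$ to $z$ crosses each sphere $\partial B(x,\tau)$ with $\tau\le|x-z|$, and there $u^2\ge\frac14\ub(x,\tau)^2$. This gives the first part of (3). The second part follows because $\ub(x,\tau)\le2\ub(z,\tau)$ for $\tau\ge|x-z|$.
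\end{proof}

\subsection{Outward Minimizing Domains}

A \emph{domain} will mean a compact smooth domain in $\R^3$, not necessarily connected. For a bounded set $E$ of finite perimeter put $P(E)=\int_{\partial^*E}u^4\,dA_\delta$. A domain $F$ is \emph{outward minimizing} if $P(F)\le P(E)$ for all bounded $E\supset F$. The inequality $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$ then gives
\begin{equation}\label{cut}
P(E\cap F)\le P(E)\qquad\text{for every }E .
\end{equation}
Comparing $F$ with $F\cup B(x,\rho)$, where $\rho$ is given by Lemma~\ref{lem-pot}(2), we also get
\begin{equation}\label{area-up}
\area_g(\partial F\cap B(x,t))\le Cs(x,t)^2\qquad\text{for all }x\text{ and }t.
\end{equation}

\begin{lem}\label{lem-union}
Let $F_1\supset\dots\supset F_N$ be outward minimizing domains. Any union $A$ of connected components of these domains is outward minimizing.
\end{lem}

\begin{proof}
Let $E\supset A$. By \eqref{cut}, $P(E)\ge\sum_GP(E\cap G)$, where $G$ runs over the components of $F_1$. If $G\subset A$, then $E\cap G=A\cap G$. Otherwise $A\cap G$ is empty or is a union of components of $F_2,\dots,F_N$, so $P(E\cap G)\ge P(A\cap G)$ by induction on $N$.
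\end{proof}

In particular each component of an outward minimizing domain has connected boundary, since filling a cavity would decrease $P$.

For a closed surface $\Sigma\subset M'$ with Euclidean normal $\nu$ and Euclidean second fundamental form $A_\delta$, define the scale invariant energy
\[
\En(\Sigma)=\int_\Sigma\Big(|A_\delta|^2+(\partial_\nu\log u)^2\Big)\,dA_\delta .
\]
The next lemma combines the Schoen--Yau stability argument \cite{SY}, in its $\mu$-bubble form, with conformal invariance. The idea of applying Gauss--Bonnet to a horizon in the Euclidean metric is taken from \cite{SS}.

\begin{lem}\label{lem-bubble}
The domain $\Omega$ is outward minimizing. If $h\ge0$ is smooth and compactly supported on $M'$, then
\[
J_h(F)=P(F)-\int_{F\setminus\Omega}h\,dV_g
\]
has a minimizer among bounded sets $F\supset\Omega$, and every minimizer is an outward minimizing domain. Each component $\Sigma$ of its boundary either is a component of $\partial\Omega$, or lies in the interior of $M'$ and has mean curvature $H_g=h$. In both cases
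\[
\En(\Sigma)\le C+C\int_\Sigma|\nabla h|_g\,dA_g .
\]
\end{lem}

\begin{proof}
Large coordinate spheres are mean convex. So intersecting with a fixed large ball does not increase $J_h$, and a minimizer $F$ exists by compactness. Since $h\ge0$, we have $P(F)\le P(E)$ for $E\supset F$.

In dimension three, a minimizer of perimeter plus a bounded bulk term, outside a smooth obstacle, has $C^{1,1/2}$ boundary \cite[Theorem 1.3]{HI}. Away from $\Omega$ the boundary is smooth and $H_g=h$. It is weakly mean convex everywhere, and $\partial\Omega$ is minimal. By the strong maximum principle, a component that touches $\partial\Omega$ is a component of $\partial\Omega$. For $h=0$, Definition~\ref{def-class}(3) now forces $F=\Omega$. Hence $\Omega$ is outward minimizing.

Move $\Sigma$ outward with unit speed. The second variation of $J_h$, or of $P$ when $\Sigma\subset\partial\Omega$, gives
$\int_\Sigma(|A_g|^2+\mathrm{Ric}_g(\nu_g,\nu_g))\,dA_g\le\int_\Sigma|\nabla h|_g\,dA_g$.
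The scalar curvature is nonnegative, so the Gauss equation and Gauss--Bonnet yield
\[
\int_\Sigma\big(|A_g|^2+H_g^2\big)\,dA_g\le8\pi+2\int_\Sigma|\nabla h|_g\,dA_g .
\]
The integral of $|\mathring A|^2$ is conformally invariant, and $|A_\delta|^2=2|\mathring A_\delta|^2+2K_\delta$. A second use of Gauss--Bonnet therefore bounds $\int|A_\delta|^2dA_\delta$. The other term of $\En$ is then controlled by the identity $u^2H_g=H_\delta+4\partial_\nu\log u$.
\end{proof}

By \eqref{area-up} there is a universal $\En_0$ such that $\En(\Sigma)\le\En_0$ in Lemma~\ref{lem-bubble} whenever, for some $p$ and $r$,
\begin{equation}\label{admissible}
h\text{ is supported in }B(p,2r)\quad\text{and}\quad|\nabla h|_g\le2s(p,r)^{-2}.
\end{equation}

\begin{defn}
A \emph{cell} is a connected component $G$ of an outward minimizing domain containing $\Omega$, such that $\En(\partial G)\le\En_0$. Its Euclidean diameter is denoted $r_G$.
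\end{defn}

The components of $\Omega$ are cells. So are the components of a minimizer of $J_h$ when \eqref{admissible} holds.

\subsection{The Area and Diameter of a Cell}

We recall three facts about a smooth closed surface $\Sigma$ embedded in Euclidean space.

\smallskip
\noindent(S1) \emph{Monotonicity} \cite[Section 1]{Si}. For $0<t\le\rho$,
\[
t^{-2}\area_\delta(\Sigma\cap B(z,t))\le C\rho^{-2}\area_\delta(\Sigma\cap B(z,\rho))+C\int_{\Sigma\cap B(z,\rho)}H_\delta^2 .
\]

\noindent(S2) \emph{Graphical decomposition} \cite[Lemma 2.1]{Si}. Suppose that $z\in\Sigma$, that $\area_\delta(\Sigma\cap B(z,\rho))\le\Lambda\rho^2$, and that $\int_{\Sigma\cap B(z,\rho)}|A_\delta|^2\le\e^2$, with $\e$ small in terms of $\Lambda$. Then for some $\rho'\in(\rho/4,\rho/2)$ the set $\Sigma\cap\bar B(z,\rho')$ is a disjoint union of discs with boundary on $\partial B(z,\rho')$. Apart from interior subdiscs of total diameter $o(1)\rho$, each disc is a graph over a connected domain in a plane, with height $o(1)\rho$ and gradient $o(1)$. Here $o(1)\to0$ as $\e\to0$ with $\Lambda$ fixed.

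\smallskip
\noindent(S3) \emph{The Michael--Simon inequality} \cite{MS}. For Lipschitz $\varphi$, $\|\varphi\|_{L^2(\Sigma)}\le C\int_\Sigma(|\nabla\varphi|+|H_\delta\varphi|)$.

\smallskip
Letting $\rho\to\infty$ in (S1), we see that the boundary of a cell has Euclidean area at most $Ct^2$ in every ball of radius $t$.

\begin{lem}\label{lem-cell}
There is a universal $\gamma\in(0,\frac12]$ with the following property. If $\Sigma$ bounds a cell $G$, $z\in\Sigma$ and $0<t\le r\le r_G$, then
\begin{gather}
\area_\delta(\Sigma\cap B(z,t))\ge ct^2,\qquad\area_g(\Sigma\cap B(z,t))\ge c\,s(z,t)^2,\label{area-low}\\
s(z,t)\le C(t/r)^\gamma s(z,r),\qquad D(z,r)\le Cs(z,r).\label{decay}
\end{gather}
\end{lem}

\begin{proof}
It suffices to treat $r\le r_G/2$. Then the connected surface $\Sigma$ meets every sphere about $z$ of radius at most $r$. So the annulus $B(z,t)\setminus B(z,t/2)$ contains $k$ disjoint balls of radius $t/(4k)$ centered on $\Sigma$. In one of them $\int H_\delta^2\le2\En_0/k$. Fix $k$ large, and apply (S1) in that ball with inner radius tending to $0$. It follows that $\Sigma$ has Euclidean area at least $ct^2$ in the annulus. By \eqref{harnack} its $g$-area there is at least $c\,s(z,t)^2$. This proves \eqref{area-low}.

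Let $a_j=s(z,2^{-j}r)^2$. Summing over annuli and using \eqref{area-up} gives $\sum_{j\ge l}a_j\le Ca_l$ for all $l\ge0$. So these tail sums decay geometrically. This is the first estimate in \eqref{decay}, and the second follows by integrating against $dt/t$.
\end{proof}

\begin{lem}\label{lem-diam}
Any two points on the boundary $\Sigma$ of a cell $G$ are joined by a path in $\Sigma$ of $g$-length at most $C\sqrt{P(G)}$.
\end{lem}

\begin{proof}
Normalize so that $r_G=1$ and $\ub(z_0,1)=1$ for some $z_0\in\Sigma$. Then $c\le P(G)\le C$, and $\ub(\cdot,1)\le2$ on $\Sigma$. All integrals below are Euclidean.

We first run the reverse H\"older argument of \cite{CF} for $w=u^4$ on $\Sigma$. If $w(z)>\tau>16$, there is $t<1$ with $\ub(z,t)^4=\tau$. Then $16w\ge\tau$ on $B(z,t)$. By \eqref{area-up} and \eqref{area-low}, also $\int_{\Sigma\cap B(z,5t)}w\le C\tau\area_\delta(\Sigma\cap B(z,t))$. The Vitali covering lemma gives
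\[
\int_{\{w>\tau\}}w\le C\tau\area_\delta\{16w\ge\tau\}.
\]
Multiply by $\e\tau^{\e-1}$, where $0<\e\le1$, and integrate over $\tau>16$. We obtain $\int w^{1+\e}\le16^\e\int w+C\e\int w^{1+\e}$. For a small universal $\e$ this shows that $\|u^2\|_{L^p(\Sigma)}\le C$, where $p=2+2\e$.

Let $E\subset\Sigma$ be an intrinsic $g$-ball with center $z$ and radius $\ell$. Suppose that $\int_EH_\delta^2\le\e_0$, a small universal constant. Then (S3) gives $\|\varphi\|_{L^2}\le C\|\nabla\varphi\|_{L^1}$ for $\varphi$ vanishing outside $E$. The usual iteration \cite[proof of Theorem 7.10]{GT} turns this into $\sup|\varphi|\le C\area_\delta(E)^{1/2-1/p}\|\nabla\varphi\|_{L^p}$. The function $\varphi=(\ell-\dist_{(\Sigma,g)}(z,\cdot))_+$ has $|\nabla\varphi|\le u^2$. Hence $\ell\le C_1$ for a universal $C_1$.

Thus every intrinsic ball of radius $2C_1$ has $\int H_\delta^2>\e_0$. At most $2\En_0/\e_0$ such balls can be disjoint, and this bounds the intrinsic diameter.
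\end{proof}

\subsection{Two Disjoint Surfaces}

Let $\Sigma$ bound a cell and let $y\in\Sigma$. For $0<\eta<1$, we say that $\Sigma$ is \emph{$\eta$-flat at $(y,t)$} if $\diam_\delta\Sigma\ge t/\eta$ and the part of $\Sigma$ in $B(y,t/\eta)\setminus B(y,\eta t)$ contributes at most $\eta$ to $\En(\Sigma)$. The following lemma rests on the fact that a slab in $\R^3$ is parabolic.

\begin{lem}\label{lem-two}
For each $L\ge2$ there is $\eta=\eta(L)>0$ with the following property. Let $\Sigma$ and $\Sigma'$ be disjoint boundaries of cells that are $\eta$-flat at $(y,t)$ and $(y',t)$ respectively, where $|y-y'|\le2t$. Then
\[
\dist_\delta(y',\Sigma)\le t/L\qquad\text{or}\qquad\ub(y',t/L)\le2\ub(y',t).
\]
\end{lem}

\begin{proof}
Suppose not, and take counterexamples $u_k,\Sigma_k,\Sigma_k'$ with $\eta_k\to0$. Normalize so that $t=1$, $y_k'=0$ and $\ub_k(0,1)=1$. By \eqref{harnack} and Lemma~\ref{lem-pot}(1), the $u_k$ are locally bounded away from $0$ and bounded in $L^1_{loc}$. After passing to a subsequence, $y_k\to y$, and $u_k$ converges in $L^1_{loc}$ to a positive superharmonic function $u$. We will show that $u$ is constant. The monotone functions $\ub_k(0,\cdot)$ then converge pointwise to that constant, which contradicts $\ub_k(0,1/L)>2\ub_k(0,1)$.

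\emph{Step 1: the limit surfaces.} We may assume that $\Sigma_k\to S$ and $\Sigma_k'\to S'$ locally in the Hausdorff sense. Near a point of $S\cup S'$ other than $0$ and $y$, apply (S2) to $\Sigma_k\cup\Sigma_k'$. By the area bound, only boundedly many of the discs meet a smaller concentric ball. Along a subsequence each of them converges to a flat disc, and it divides the ball into two parts that converge to the two sides of the flat disc. Two limit discs cannot cross, because the approximating discs are connected and disjoint.

Hence, away from $\{0,y\}$, the set $S\cup S'$ is a properly embedded totally geodesic surface, and each of $S$ and $S'$ is a union of its components. By the area bound it consists of finitely many planes, and these are parallel. Each $\Sigma_k$ is connected, contains $y_k$, and has diameter tending to infinity. So $y$ is not isolated in $S$, and it lies on a plane $\Pi\subset S$. In the same way $0$ lies on a plane $\Pi'\subset S'$. These planes are distinct, since $\dist_\delta(0,S)\ge1/L$. Let $N$ be the open slab between them.

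\emph{Step 2: a Neumann condition.} The functions $v_k=\log u_k$ satisfy $-\Delta v_k\ge|\nabla v_k|^2$ weakly. Testing with $\xi^2$ gives $\int|\nabla v_k|^2\xi^2\le4\int|\nabla\xi|^2$. So $\nabla v_k\to\nabla v$ weakly in $L^2_{loc}$, where $v=\log u$. We claim that
\begin{equation}\label{neumann}
\int_N\nabla v\cdot\nabla\zeta\ge\int_N|\nabla v|^2\zeta\qquad\text{for }0\le\zeta\in C_c^\infty(\R^3\setminus\{0,y\}).
\end{equation}
This is clear if the support of $\zeta$ misses $\partial N$. By a partition of unity, it remains to treat $\zeta$ supported in a small ball about a point of $\partial N$. There Step 1 provides discs $T_k$ converging to $\partial N$, each with a side $N_k$ converging in measure to $N$. Since $u_k$ is smooth near $T_k$, integration by parts gives
\[
\int_{N_k}\nabla v_k\cdot\nabla\zeta\ge\int_{N_k}|\nabla v_k|^2\zeta-\int_{T_k}|\partial_\nu v_k|\,\zeta .
\]
The last term is $O(\sqrt{\eta_k})$, by flatness and the area bound. Weak convergence and lower semicontinuity now give \eqref{neumann}.

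\emph{Step 3: parabolicity.} Taking $\zeta=\xi^2$ in \eqref{neumann} gives $\int_N|\nabla v|^2\xi^2\le4\int_N|\nabla\xi|^2$. Use a logarithmic cutoff at infinity and linear cutoffs at $0$ and $y$. Then $\xi\to1$ while the right side tends to $0$. So $u$ equals a constant $b$ on $N$. On each half-space bounded by the middle plane of $N$, the function $u$ is superharmonic, bounded below, and equal to $b$ on the boundary. Hence $u\ge b$ by the Phragm\'en--Lindel\"of principle. Thus $u$ attains its minimum, and it is constant.
\end{proof}

\section{The Volume of the Wells}\label{sec-wells}

\subsection{Our Strategy}

Theorem~\ref{thm-wells} will follow from a scale invariant estimate.

\begin{thm}\label{thm-local}
For all $p\in\R^3$, $r>0$ and $T\ge0$,
\begin{equation}\label{local}
\vol_g\{x\in B(p,r)\cap M':\ D(x,r)\le T\}\le C\,s(p,r)^2\big(s(p,r)+T\big).
\end{equation}
\end{thm}

Fix the manifold, and let $\Theta$ be the least constant for which \eqref{local} holds for all $p$, $r$ and $T$. It is finite, because $u$ is bounded on $M'$ and $s(p,r)\ge a^2r$. We will prove that $\Theta\le C+\Theta/2$.

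To do so we shrink a ball down to the horizon through a finite nested family of $\mu$-bubbles. The volume far from their boundaries is paid for by the drop in area. The volume near their boundaries is estimated by \eqref{local} at much smaller scales, and Lemma~\ref{lem-two} makes the total small. Successive minimization of this kind goes back to Almgren, Taylor and Wang \cite{ATW}. For its behavior on mean convex sets see \cite{Sp,DL}, and for shrinking bubbles in the absence of minimal surfaces see \cite{Gr}.

If $G$ is a cell and $x\in G$, then \eqref{area-up} gives $s(x,t)\ge c\sqrt{P(G)}$ for $t\ge2r_G$. Integrating against $dt/t$, we can fix a universal $\rho_0\in(0,\frac12)$ such that
\begin{equation}\label{rho0}
D(x,r)\ge D(x,r_G)+\sqrt{P(G)}\qquad\text{whenever }x\in G\text{ and }r_G\le\rho_0r .
\end{equation}

\subsection{Two Covering Lemmas}

The first lemma handles points where $\ub$ is not too large.

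\begin{lem}\label{lem-low}
Let $0<t\le1$ and let $E\subset M'$ be a Borel set. Suppose that $\ub(\cdot,t)\le2t^{-1/4}$ on $E$, and that the Euclidean $t$-neighborhood of $E$ has $\mu$-measure at most $10$. Then there are countably many balls $B_j=B(x_j,r_j)$, with $r_j\le2t$, such that
\[
\sum_js(x_j,r_j)^2\le Ct^{1/4}\qquad\text{and}\qquad\int_{E\setminus\bigcup B_j}\big(u(x)-\ub(x,t)\big)^6dx\le C .
\]
\end{lem}

\begin{proof}
Let $r$ range over $t/2,t/4,\dots$ and put $f_r=\ub(\cdot,r)-\ub(\cdot,2r)$. By \eqref{newton}, $0\le f_r(x)\le\mu(B(x,2r))/r$. In particular $\int_Ef_r\le Cr^2$.

Let $E_r$ be the set of $x\in E$ for which $r$ is the largest of these radii with $\ub(x,r)>2r^{-1/4}$. For such $x$ we have $\ub(x,2r)\le2(2r)^{-1/4}$. It follows that $\mu(B(x,2r))\ge cr^{3/4}$ and $s(x,4r)^2\le Cr$. So a maximal $4r$-separated subset of $E_r$ has at most $Cr^{-3/4}$ points. The balls of radius $4r$ about these points cover $E_r$ and have $\sum s^2\le Cr^{1/4}$. Let the $B_j$ be all these balls, for all $r$.

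On the rest of $E$ we have $f_r\le2r^{-1/4}$, so the integral of $f_r^6$ there is at most $Cr^{3/4}$. Now sum the $L^6$ norms in $u-\ub(\cdot,t)=\sum_rf_r$.
\end{proof}

The second lemma says that along disjoint cell boundaries $u$ is almost in $L^q$ for an exponent $q>6$. Set
\[
q=4+\frac2{1-\gamma}\in(6,8],\qquad\kappa=\frac{q-6}8\in(0,\tfrac14].
\]
For a cube $Q$ with center $x_Q$ and side $t$, put $w(Q)=t^3\ub(x_Q,t)^q$.

\begin{lem}\label{lem-high}
There is a universal integer $L\ge2$ with the following property. Suppose that $\ub(0,1)=1$. Let $X$ be the intersection of $B(0,2)$ with a union of pairwise disjoint cell boundaries, each of Euclidean diameter at least $\rho_0$. Then for $t=L^{-n}$, $n\ge1$, the cubes of the standard grid of side $t$ that meet $X$ satisfy $\sum w(Q)\le Ct^{-\kappa}$.
\end{lem}

\begin{proof}
Let $\eta=\eta(L)$ be given by Lemma~\ref{lem-two}, with $L$ to be chosen. For $y\in X$, call $k\in\{0,\dots,n-1\}$ \emph{bad} if the surface through $y$ is not $\eta$-flat at $(y,L^{-k})$. The annuli in the definition of flatness have overlap bounded in terms of $L$. The energy is at most $\En_0$ and the diameter is at least $\rho_0$. So $y$ has at most $b=b(L)$ bad indices.

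Fix a set $I$ of at most $b$ indices, and let $X_I$ consist of the points whose set of bad indices is $I$. Let $W_k$ be the sum of $w(Q)$ over the cubes of side $L^{-k}$ that meet $X_I$. Then $W_0\le C$. Since $\tau\,\ub(x,\tau)$ is nondecreasing in $\tau$, we have $W_{k+1}\le CL^qW_k$ for every $k$. We claim that
\begin{equation}\label{good-step}
W_{k+1}\le C_0W_k\quad\text{for }k\notin I,\qquad\text{with $C_0\ge1$ independent of }L.
\end{equation}

Let $Q$ have side $\tau=L^{-k}$ and contain $y\in X_I$, and let $\Sigma$ be the surface through $y$. In each subcube $Q'$ of side $\tau'=\tau/L$ that meets $X_I$, choose a point $y'\in X_I$. If $\ub(y',\tau')\le2\ub(y',\tau)$, then $w(Q')\le CL^{-3}w(Q)$. Such subcubes contribute at most $Cw(Q)$ in total.

For any other subcube there is $z\in\Sigma$ with $|z-y'|\le\tau'$. This is trivial if $y'\in\Sigma$, and otherwise it follows from Lemma~\ref{lem-two}. By the choice of $q$, the first estimate in \eqref{decay} can be written as $\tau'\ub(z,\tau')^{q-4}\le C\tau\,\ub(z,\tau)^{q-4}$. Together with \eqref{area-low} this gives
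\[
w(Q')\le C\,s(z,\tau')^2\,\tau'\ub(z,\tau')^{q-4}\le C\area_g(\Sigma\cap B(z,\tau'))\;\tau\,\ub(y,\tau)^{q-4}.
\]
The balls $B(z,\tau')$ have universally bounded overlap and lie in $B(y,4\tau)$. By \eqref{area-up}, these subcubes also contribute at most $Cw(Q)$. This proves \eqref{good-step}.

There are at most $(n+1)^b$ sets $I$. Hence the sum in the lemma is at most $C(n+1)^b(CL^q)^bC_0^n$. Choose $L$ with $L^\kappa\ge2C_0$. Then $b$ is universal, $(n+1)^b\le C2^n$, and the sum is at most $CL^{\kappa n}$.
\end{proof}

\subsection{Shrinking to the Horizon}

\begin{prop}\label{prop-sweep}
Let $t=L^{-n}\le\rho_0$. Let $K$ be either a ball $B(p,r)$, or a cell, in which case we take $r=r_K$ and $p\in\partial K$. Then there are finitely many disjoint cells $G_j$, with $r_{G_j}\le\rho_0r$, such that
\begin{equation}\label{sweep}
\vol_g\Big((K\cap M')\setminus\bigcup_jG_j\Big)\le C\big(t^{-3/2}+t^\kappa\Theta\big)\,s(p,r)^3
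\end{equation}
and $\sum P(G_j)\le Cs(p,r)^2$. If $K$ is a cell, then moreover $G_j\subset K$ and $\sum P(G_j)\le P(K)$.
\end{prop}

\begin{proof}
Normalize so that $p=0$, $r=1$ and $\ub(0,1)=1$. Then $\mu(B(0,10))\le10$, and $u\ge\ub(\cdot,10)\ge1/20$ on $B(0,10)$. Put $\e=t/400$. A path that starts in $K$ and has $g$-length less than $\e$ has Euclidean length less than $t$.

\emph{Step 1: the bubbles.} If $K$ is a cell, let $F_0=\Omega\cup K$, which is outward minimizing by Lemma~\ref{lem-union}. If $K$ is a ball, let $F_0=\Omega\cup\bar B(0,\rho)$, with $\rho\in(2,4)$ from Lemma~\ref{lem-pot}(2). In both cases $P(F_0)\le P(\Omega)+C$. Given $F_i$, set
\[
U_i=B(0,2)\cap\inte F_i,\qquad\phi_i=d(\,\cdot\,,M'\setminus U_i).
\]
By smoothing $(\phi_i-\e/2)_+$ we find a smooth $h_i\ge0$ on $M'$ with
\[
|\nabla h_i|_g\le2,\qquad h_i=0\text{ on }\{\phi_i\le\e/4\},\qquad h_i\ge\e/4\text{ on }\{\phi_i\ge\e\}.
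\]
Let $F_{i+1}$ minimize $J_{h_i}$. Its components are cells, by \eqref{admissible}. When $F_i$ is outward minimizing, \eqref{cut} shows that $F_{i+1}\cap F_i$ is also a minimizer, and we use it in place of $F_{i+1}$. Thus $F_{i_0}\supset F_{i_0+1}\supset\cdots$, where $i_0=0$ if $K$ is a cell and $i_0=1$ if $K$ is a ball.

The process reaches $\Omega$ in finitely many steps. Indeed, if $F_{i+1}\ne\Omega$, then $\partial F_{i+1}$ has a component in the interior of $M'$. By Definition~\ref{def-class}(3) this component is not minimal, so it contains a point $z_i$ with $\phi_i(z_i)>\e/4$. For $j>i$ we have $z_i\notin U_j$, and hence $d(z_i,z_j)>\e/4$. All these points lie in a compact set. So $F_N=\Omega$ for some $N\ge1$.

Any two boundary components of the sets $F_i$, $i\ge i_0$, are equal or disjoint. To see this, let $i<j$. Then $h_{j-1}$ vanishes near $\partial F_i$, so $\partial F_j$ is minimal there. Since $F_j\subset F_i$ and $\partial F_i$ is mean convex, the strong maximum principle applies at any common point.

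\emph{Step 2: the small cells.} Consider the components of the sets $F_i$, $i\ge i_0$, that meet $K$ and have Euclidean diameter at most $\rho_0$. Let the $G_j$ be the maximal ones under inclusion. They are disjoint, and their union is outward minimizing by Lemma~\ref{lem-union}. The union lies in $B(0,2)$, and it lies in $K$ if $K$ is a cell. This gives both bounds on $\sum P(G_j)$.

Let $X$ be the part in $B(0,2)$ of the boundaries of all components of the sets $F_i$, $i\ge i_0$, that have diameter greater than $\rho_0$. By Step 1, Lemma~\ref{lem-high} applies to $X$.

\emph{Step 3: points far from the boundaries.} Since $h_i$ is supported in $F_i$, the inequality $J_{h_i}(F_{i+1})\le J_{h_i}(F_i)$ says that
\[
\int_{F_i\setminus F_{i+1}}h_i\,dV_g\le P(F_i)-P(F_{i+1}).
\]
The right sides add up to $P(F_0)-P(\Omega)\le C$. So the set $Z=\bigcup_i\{x\in F_i\setminus F_{i+1}:\phi_i(x)\ge\e\}$ has $\vol_gZ\le C/t$.

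Let $x\in K\setminus\Omega$ lie neither in $Z$ nor in any $G_j$. Then $x\in F_i\setminus F_{i+1}$ and $\phi_i(x)<\e$ for some $i$. A path of length less than $\e$ from $x$ stays in $B(0,2)$. Hence $i\ge i_0$, and such a path reaches the boundary of the component of $F_i$ containing $x$. That component has diameter greater than $\rho_0$, since $x$ lies in no $G_j$. It therefore remains to bound the volume of
\[
Y=\{x\in K\cap M':\ d(x,X)<\e\}.
\]

\emph{Step 4: points near the boundaries.} Let $x\in Y$, and choose $z\in X$ with $d(x,z)<\e$. Then $|x-z|<t$. By Lemma~\ref{lem-pot}(3), \eqref{decay} and $s(z,t)\ge\e$,
\begin{equation}\label{shallow}
D(x,2t)\le2D(x,t)\le8\e+8D(z,t)\le Cs(x,t).
\end{equation}

Suppose first that $\ub(x,t)>t^{-1/4}$. Let $Q$ be the grid cube of side $t$ containing $z$. Then $x\in B(x_Q,2t)$ and $D(x,2t)\le Cs(x_Q,2t)$. Also $\ub(x_Q,t)\ge ct^{-1/4}$, so that $s(x_Q,2t)^3\le Ct^{2\kappa}w(Q)$. By the definition of $\Theta$ and Lemma~\ref{lem-high}, the set of these points has volume at most
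\[
C\Theta\,t^{2\kappa}\sum_Qw(Q)\le C\Theta\,t^{\kappa}.
\]

On the rest of $Y$ we have $\ub(x,t)\le t^{-1/4}$, and so $D(x,2t)\le C$ by \eqref{shallow}. Apply Lemma~\ref{lem-low} to this set, and write $s_j=s(x_j,r_j)$. The part inside the balls $B_j$ has volume at most $\Theta\sum s_j^2(s_j+C)\le C\Theta t^{1/4}$. The part outside them has volume $\int u^6\le Ct^{-3/2}$. Since $\kappa\le1/4$, adding these bounds gives \eqref{sweep}.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm-local}}\label{sub-local}

If $K$ is a cell, then $s(p,r)^2\le CP(K)$ by \eqref{area-low}. Put $\Gamma=C(t^{-3/2}+t^\kappa\Theta)$, with $C$ large. The right side of \eqref{sweep} is then at most $\Gamma P(K)^{3/2}$ for a cell, and at most $\Gamma s(p,r)^3$ for a ball.

For a cell $G$ define
\[
V(G,T)=\vol_g\{x\in G\cap M':\ D(x,r_G)\le T\},
\]
which vanishes for $T<0$. Proposition~\ref{prop-sweep} and \eqref{rho0} give
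\begin{equation}\label{recursion}
V(G,T)\le\Gamma P(G)^{3/2}+\sum_jV\Big(G_j,\,T-\sqrt{P(G_j)}\Big),\qquad\sum_jP(G_j)\le P(G).
\end{equation}
We claim that for all cells $G$, all $T\ge0$ and all $k\ge0$,
\[
V(G,T)\le\Gamma P(G)\big(\sqrt{P(G)}+T\big)+C_u\,\rho_0^k\,r_GP(G),
\]
where $C_u$ depends on the manifold. For $k=0$ this holds because $u$ is bounded on $M'$ and $P(G)\ge ca^4r_G^2$. If it holds for $k$, then the $j$-th term of the sum in \eqref{recursion} is at most $P(G_j)(\Gamma T+C_u\rho_0^{k+1}r_G)$. So it holds for $k+1$. Letting $k\to\infty$ removes the last term.

Now apply Proposition~\ref{prop-sweep} to $K=B(p,r)$, and write $s=s(p,r)$. The left side of \eqref{local} is at most
\[
\Gamma s^3+\sum_jV(G_j,T)\le C\Gamma s^2(s+T).
\]
Therefore $\Theta\le C(t^{-3/2}+t^\kappa\Theta)$, with $C$ independent of $t$. Choose a universal $t$ with $Ct^\kappa\le1/2$. Since $\Theta$ is finite, we conclude that $\Theta\le C$. \qed

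\subsection{The Proof of Theorem~\ref{thm-wells}}

We return to the normalization \eqref{riesz}. Let $\Omega_i$ be the components of $\Omega$, let $r_i$ be their Euclidean diameters, and put $\ell_i=\sqrt{P(\Omega_i)}$. Bray's Penrose inequality \cite{Br} bounds the total area of an outermost horizon by $16\pi m^2$. With \eqref{area-low} this gives
\begin{equation}\label{penrose}
\sum_i\ell_i^2\le16\pi m^2,\qquad r_i\le C\ell_i,\qquad|\Omega|\le Cm^3 .
\end{equation}
Note also that $\ub(\cdot,m)\le3/2$ everywhere, by \eqref{newton}.

\begin{lem}\label{lem-thin}
If $x\in M'$ and $r\le m$, then $s(x,r)\le Cm$.
\end{lem}

\begin{proof}
Let $B=B(x,r)$ and $\theta=(m/s(x,r))^3$. If $\Omega_i$ meets $B$, then so does $\partial\Omega_i$. Then \eqref{area-low} gives $\min\{r_i,r\}\,\ub(x,r)^2\le C\ell_i$. Cubing and summing, we find $|\Omega\cap B|\le C\theta|B|$.

Let $A_0=B(x,m)$. Let $A_1$ be the union of the cells that Proposition~\ref{prop-sweep} gives for $A_0$, and obtain $A_{k+1}$ by applying the proposition to each cell of $A_k$. We now know that $\Theta\le C$. Hence $P(A_k)\le Cm^2$ for $k\ge1$, and $\vol_g((A_k\cap M')\setminus A_{k+1})\le Cm^3$ for $k\ge0$. The diameters of the cells tend to $0$, so $|A_k|\to0$.

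The fractions $a_k=|A_k\cap B|/|B|$ start at $1$ and tend to $0$. Since $u\ge\ub(x,r)/2$ on $B$, the bounds above give $a_k-a_{k+1}\le C\theta$. The relative isoperimetric inequality in $B$ gives $\min\{a_k,1-a_k\}\le C\theta$. These facts are incompatible when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wells}]
Choose $r$ with $D(x,r)=4R$. By Lemma~\ref{lem-pot}(3), $B_g(x,R)\subset B(x,r)$, and $D(\cdot,r)\le20R$ on $B_g(x,R)$. Since $s(x,r)\le4R$, Theorem~\ref{thm-local} gives
\[
\vol_gB_g(x,R)\le Cs(x,r)^2R\le CR^3 .
\]
If $r\le m$, the middle term is at most $Cm^2R$ by Lemma~\ref{lem-thin}, and we are done.

Suppose that $r>m$, and dilate so that $m=1$. Then $4R\ge1$, and $D(\cdot,2)\le40R$ on $B_g(x,R)$. Apply Lemma~\ref{lem-low} with $t=1$ to $E=B_g(x,R)\cap\{u>2\}$. By Theorem~\ref{thm-local}, the part of $E$ in the balls $B_j$ has volume at most $C(1+R)$. On $E$ we have $u\le4(u-\ub(\cdot,1))$, so the remaining part has volume at most $C$. Thus $\vol_gE\le CR$.
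\end{proof}

\section{Almost Rigidity}\label{sec-rigid}

With the wells under control, it remains to compare distances outside them and to construct a filling.

\subsection{A Review of the Intrinsic Flat Distance}

The intrinsic flat distance of Sormani and Wenger \cite{SW} between integral current spaces $(X_i,d_i,T_i)$, $i=1,2$, is the infimum of $\mathbf M(U)+\mathbf M(V)$. It is taken over distance preserving maps $\varphi_i$ into a common complete metric space and over integral currents $U,V$ in that space with
\begin{equation}\label{flat}
\varphi_{1\#}T_1-\varphi_{2\#}T_2=U+\partial V .
\end{equation}
Currents are those of Ambrosio and Kirchheim \cite{AK}. They act on tuples $(f,\pi)=(f,\pi_1,\dots,\pi_k)$ of Lipschitz functions and satisfy
\begin{equation}\label{mass}
|U(f,\pi)|\le\sup|f|\prod_i\mathrm{Lip}(\pi_i)\,\mathbf M(U),\qquad\partial V(f,\pi)=V(1,f,\pi).
\end{equation}
The distance between two regions is at most the sum of their volumes. There is also a simple lower bound.

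\begin{lem}\label{lem-lower}
If $E\subset M'$ is bounded with finite perimeter and $B$ is a Euclidean ball, then $\dF(E,B)\ge|B|-\vol_gE$.
\end{lem}

\begin{proof}
Extend the coordinate functions of $B$ to $1$-Lipschitz functions $\pi_i$ on the common space, and evaluate \eqref{flat} on $(1,\pi)$. The ball contributes $|B|$. By Hadamard's determinant inequality, $E$ contributes at most $\vol_gE$ in absolute value. Finally $|U(1,\pi)|\le\mathbf M(U)$ and $\partial V(1,\pi)=V(1,1,\pi)=0$.
\end{proof}

\subsection{Estimating Distances}

\begin{prop}\label{prop-dist}
For all $x,y\in M'$,
\[
0\le d(x,y)-|x-y|\le C\Big(D(x)+D(y)+m\log\big(2+|x-y|/m\big)\Big).
\]
\end{prop}

\begin{proof}
The first inequality holds because $u\ge1$. Choose $v$ uniformly at random in $B(0,m)$, and consider the polygonal path through $x$, $x+v$, $y+v$ and $y$. It may enter $\Omega$. For each $\Omega_i$ in turn, replace the portion between the first and last visits to $\Omega_i$ by a path in $\partial\Omega_i$. By Lemma~\ref{lem-diam}, $d(x,y)$ is at most the integral of $u^2$ along the polygon, plus $C\ell_i$ for each $\Omega_i$ that it meets. We estimate the expectation of this quantity.

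\emph{The middle segment.} Let $z(\tau)$ be the unit speed segment from $x$ to $y$. By Lemma~\ref{lem-pot}(1), the bound $\ub(\cdot,m)\le3/2$ and \eqref{newton}, the expected integral of $u^2$ is at most
\[
|x-y|+C\int_0^{|x-y|}\big(\ub(z(\tau),m)-1\big)\,d\tau\le|x-y|+Cm\log\big(2+|x-y|/m\big).
\]
The segment meets $\Omega_i$ with probability at most $Cr_i^2/m^2$, and $\sum\ell_ir_i^2/m^2\le Cm$ by \eqref{penrose}.

\emph{The first segment.} The expected integral of $u^2$ is at most $\int_0^m|B(x,\tau)|^{-1}\int_{B(x,\tau)}u^2\,d\tau$. By Lemma~\ref{lem-pot}(1) this is at most $CD(x)$. The segment meets $\Omega_i$ with probability at most $Cr_i^2/\tau_i^2$, where $\tau_i=\max\{r_i,\dist_\delta(x,\Omega_i)\}$, and it can do so only if $\tau_i\le Cm$. The components with $\tau/2<\tau_i\le\tau$ lie in $\bar B(x,2\tau)$. For these, \eqref{area-up} and \eqref{area-low} give $\sum\ell_i^2\le Cs(x,\tau)^2$ and $r_i/\tau\le C\ell_i/s(x,\tau)$. Their expected contribution is therefore at most
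\[
C\sum\ell_i^3/s(x,\tau)^2\le Cs(x,\tau).
\]
The sum over dyadic $\tau\le Cm$ is at most $CD(x)$. In the same way the last segment contributes at most $CD(y)$.
\end{proof}

\subsection{Comparing a Region with a Ball}

The filling below is a linear homotopy in $\ell^\infty$, as in \cite[Section 5]{SW}. Its cost is linear in the distortion of distances. We will use the following consequences of \eqref{riesz}, valid for any Euclidean ball $B$ of radius $R$:
\begin{equation}\label{L1}
\int_B(u-1)\le CmR^2,\qquad\int_B|\nabla u|\le CmR .
\end{equation}

\begin{prop}\label{prop-flat}
Let $E\subset B_g(x,T)$ be a Borel set, and let $B$ be a Euclidean ball of radius $R\ge m$. Then
\[
\big|\vol_gE-|B|\big|\le C\big(|E\triangle B|+m^2T+mR^2\big).
\]
If $E$ has finite perimeter, then also
\[
\dF(E,B)\le C\Big(|E\triangle B|+m^2T+m\log(2+R/m)\,(R^2+R^3)\Big).
\]
\end{prop}

\begin{proof}
By the coarea formula, \eqref{L1} and \eqref{penrose}, there is $\tau\in(2,3)$ such that the compact set
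\[
W=\bar B\cap M'\cap\{u\le\tau\}
\]
has Euclidean perimeter at most $CR^2$. From \eqref{L1}, \eqref{penrose} and Theorem~\ref{thm-wells} we get
\begin{equation}\label{W-vol}
|B\setminus W|+\big|\vol_gW-|W|\big|\le CmR^2,\qquad\vol_g(E\triangle W)\le3^6|E\triangle B|+Cm^2T .
\end{equation}
This proves the first claim. It also proves the second if $W$ is empty, so assume that it is not.

On $W$ we have $D\le9m$. By Proposition~\ref{prop-dist}, the two distances on $W$ differ by at most $\lambda_0=Cm\log(2+R/m)$. Therefore the formula
\[
\hat d(y_1,y_2)=\inf_{z\in W}\big(d(y_1,z)+\lambda_0+|z-y_2|\big),\qquad y_1\in M',\ y_2\in\R^3,
\]
extends them to a metric on the disjoint union $M'\sqcup\R^3$. Embed this space isometrically in $\ell^\infty$. We obtain distance preserving maps $\varphi_1$ of $M'$ and $\varphi_2$ of $\R^3$, with $\|\varphi_1-\varphi_2\|\le\lambda_0$ on $W$.

Define $\Psi:[0,1]\times W\to\ell^\infty$ by $\Psi(\theta,z)=\theta\varphi_1(z)+(1-\theta)\varphi_2(z)$. This map is Lipschitz. Its speed in $\theta$ is at most $\lambda_0$. Its pointwise Euclidean Lipschitz constant in $z$ is at most $9$, because $u\le3$ on $W$. The homotopy formula reads
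\[
\varphi_{1\#}[W]-\varphi_{2\#}[W]=\partial\Psi_\#\big([0,1]\times[W]\big)+\Psi_\#\big([0,1]\times\partial[W]\big).
\]
For $1$-Lipschitz functions $\pi_i$, the Jacobian of $\pi\circ\Psi$ on $[0,1]\times W$, or on $[0,1]\times\partial^*W$, is at most $C\lambda_0$. So the two push-forwards under $\Psi$ have masses at most $C\lambda_0R^3$ and $C\lambda_0R^2$. The masses of $\varphi_{1\#}([E]-[W])$ and $\varphi_{2\#}([B]-[W])$ are bounded by \eqref{W-vol}. Adding the four bounds completes the proof.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm-main}}

If $R<m$, then $\lambda\ge R$, and all the inequalities follow from $\vol_gB_g(x,R)\le CR^3$. So let $R\ge m$. Put $E=B_g(x,R)$ and $B=B(x,R)$, so that $E\subset B$.

By Proposition~\ref{prop-dist}, $E$ contains every $y\in M'$ with $u(y)\le2$ and $|x-y|<R-C\lambda$. With \eqref{L1} and \eqref{penrose} this gives $|B\setminus E|\le C\lambda R^2$. Proposition~\ref{prop-flat} now yields the upper bound in \eqref{main-F} and the lower bound in \eqref{main-V}.

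If $|x-y|\ge m$, the argument for Lemma~\ref{lem-pot}(3) gives $d(x,y)\ge\frac14D(x)+|x-y|-m$. Hence $E\subset\bar B(x,\rho)$, where $\rho=\min\{R,\ m+(R-\frac14D(x))_+\}$. Using \eqref{L1} where $u\le2$ and Theorem~\ref{thm-wells} where $u>2$, we obtain
\[
\vol_gE\le\tfrac43\pi\rho^3+CmR^2\le\tfrac43\pi R^3-cR^2\min\{D(x),R\}+CmR^2 .
\]
This gives the upper bound in \eqref{main-V} and, by Lemma~\ref{lem-lower}, the lower bound in \eqref{main-F}. The statements about sequences follow directly from \eqref{main-F} and \eqref{main-V}. \qed

\subsection{The Proof of Corollary~\ref{cor-iso}}

Compare $E_k$ with the union of a thin collar of $\partial M_k'$ and a distant coordinate ball, chosen so that the outer boundary has area $4\pi R^2$. By \eqref{penrose}, $\vol_{g_k}E_k\ge\frac43\pi R^3-o(1)$. The diameters are bounded, so Theorem~\ref{thm-wells} and \eqref{L1} give $|E_k|=\vol_{g_k}E_k-o(1)$. The Euclidean perimeter of $E_k$ is at most $4\pi R^2+16\pi m_k^2$.

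Thus $|E_k|\to\frac43\pi R^3$, and the Euclidean isoperimetric deficit of $E_k$ tends to $0$. By the stability of the isoperimetric inequality \cite{FMP}, there are balls $B_k$ of radius $R$ with $|E_k\triangle B_k|\to0$. Now apply Proposition~\ref{prop-flat}. \qed

\begin{rmrk}\label{rmrk-intrinsic}
In \cite{So} the regions $E_k$ carry their own length metrics. It is also assumed there that $M_k'\setminus E_k$ is identified with the exterior of $B(0,R)$, and that the metrics converge uniformly to $\delta$ on this set. Radial projection then retracts $M'_k$ onto $E_k$, and it increases lengths by at most a factor $1+o(1)$. So the two distances on $E_k$ are $(1+o(1))$-bi-Lipschitz. Since the diameters, volumes and boundary areas are bounded, they give the same intrinsic flat limit \cite[Section 5]{SW}.
\end{rmrk}

\appendix

\section{Higher Dimensions}

Here we prove Theorem~\ref{thm-high}. We construct a well of finite depth and infinite volume that is foliated by mean convex spheres, and then truncate and rescale it. In this appendix constants may depend on $n$ and on the parameters already chosen.

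Let $a=(n-2)/2$ and $p=(n-1)/a$. Since $n\ge4$, we have $a\le n-3$. Fix $0<\eta<b<a$ with $b-\eta>na/(n+1)$. Write $x=e^t\theta$ with $\theta\in S^{n-1}$, and $u=e^{-at}f$. Then
\[
u^{2/a}\delta=f^{2/a}(dt^2+d\theta^2),
\]
and $u$ is superharmonic exactly when $\mathcal Lf:=f_{tt}+\Delta_\theta f-a^2f\le0$.

\smallskip
\emph{The conformal factor.} Let $\varsigma$ be smooth, increasing and concave on $[0,\infty)$, linear near $0$, with $\varsigma(0)=0$ and $\varsigma(z)=z^{(a-\eta)/(2a)}$ for $z\ge1/2$. The function $u_0=1+\varsigma(|x|^{2-n})$ is superharmonic, and it is a Schwarzschild factor near infinity. Put $f_0=e^{at}u_0$ and $z=|x|^{2-n}$. Where $z\ge1/2$ we have $f_0=e^{at}+e^{\eta t}$. Elsewhere $f_0'=ae^{at}(1+\varsigma-2z\varsigma')>0$, because $z\varsigma'\le\varsigma<1$. So $f_0'>0$ everywhere. For $t\le0$ we have $f_0'\ge\eta f_0$ and $\mathcal Lf_0=-(a^2-\eta^2)e^{\eta t}$.

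Fix $\theta_0\in S^{n-1}$, and a cutoff $\zeta(t)\in[0,1]$ that equals $1$ for $t\le-1$ and $0$ for $t\ge0$. For small $\e_0,\e_1>0$ define
\[
y=|\theta-\theta_0|^2,\qquad\e=\e_0e^t,\qquad Q=y+\e^2,\qquad f=f_0+\e_1\zeta e^{\eta t}Q^{-b/2}.
\]
From $|\nabla y|^2=y(4-y)$ and $\Delta_\theta y=(n-1)(2-y)$ we obtain, for any real $l$,
\begin{equation}\label{lapQ}
\Delta_\theta Q^l=l\,Q^{l-1}\Big(2(n-1)+4(l-1)\frac yQ+O(Q)\Big).
\end{equation}
Since $b<n-3$, this gives $\Delta_\theta Q^{-b/2}\le-cQ^{-b/2-1}+CQ^{-b/2}$. The $t$-derivatives of $Q$ are $O(Q)$. Hence $\mathcal L(e^{\eta t}Q^{-b/2})\le Ce^{\eta t}$ for $t\le-1$. The region $-1\le t\le0$ is compact. So $\mathcal Lf\le0$ everywhere, once $\e_1$ is small in terms of $\e_0$.

\smallskip
\emph{The foliation.} Since $pb<n-1$, we can fix $\omega\in(0,1/2)$ with $c_0:=2(n-1)-4\omega-2pb>0$. Then fix $\Lambda$ with $\Lambda c_0\ge3pb/2$. Put
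\[
\xi=(\e^2/Q)^\omega\le1,\qquad\Phi=t+\frac{\Lambda}{1-\omega}\,\zeta\,\xi\,Q .
\]
We compute in the cylinder metric, and write $o(1)$ for terms that tend to $0$ uniformly as $\e_0\to0$. For $t\le0$ we have $\xi Q^{1/2}=o(1)$. Hence $\nabla\Phi=\partial_t+o(1)$, while $\nabla^2\Phi$ is bounded. With $\nu=\nabla\Phi/|\nabla\Phi|$, the mean curvature of the level sets of $\Phi$ in the metric $u^{2/a}\delta$ has the sign of
\[
\mathcal H=\Delta\Phi-\nabla^2\Phi(\nu,\nu)+p\,\nabla\log f\cdot\nabla\Phi .
\]
The first two terms equal $\Delta_\theta\Phi+o(1)$. By \eqref{lapQ} with $l=1-\omega$, this is at least $\zeta\Lambda\xi\,(2(n-1)-4\omega)+o(1)$.

For $t\le-1$, the vector $\nabla\log f$ is a convex combination of $(f_0'/f_0)\partial_t$ and $\eta\,\partial_t-\frac b2\nabla\log Q$. Moreover
\[
\nabla\log Q\cdot\nabla\Phi=\frac{2\e^2}Q\,\Phi_t+\Lambda\xi\,\frac{y(4-y)}Q\le(3+4\Lambda)\,\xi .
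\]
Therefore $\mathcal H\ge(\Lambda c_0-\frac32pb)\xi+p\eta+o(1)$, which is positive for small $\e_0$. On $-1\le t\le0$ we have $\mathcal H\ge p\eta+o(1)$ when $\e_1=0$, and so $\mathcal H>0$ when $\e_1$ is small in terms of $\e_0$. For $t\ge0$ we have $\mathcal H=pf_0'/f_0>0$. The same computation with $f=e^{at}$ shows that the level sets are also strictly mean convex in the Euclidean metric. Fix such $\e_0$ and $\e_1$.

\smallskip
\emph{Truncation.} Let $\varsigma_1$ be smooth, concave and nondecreasing, with $\varsigma_1(z)=z$ for $z\le1$ and $\varsigma_1$ constant for $z\ge2$. Since $u\to\infty$ at the origin, $u^{(N)}=N\varsigma_1(u/N)$ is smooth and superharmonic on $\R^n$. For large $N$, the metric $g^{(N)}=(u^{(N)})^{2/a}\delta$ is asymptotically flat, with mass independent of $N$.

At each point $\nabla\log u^{(N)}$ is a multiple of $\nabla\log u$ by a factor in $[0,1]$. So the quantity $\mathcal H$ for $g^{(N)}$ is a convex combination of the two positive quantities just computed. A closed minimal hypersurface would violate the maximum principle at the point where $\Phi$ is largest on it. Hence there is none.

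For $t\le0$ we have $f^{1/a}\le Ce^{\eta t/a}|\theta-\theta_0|^{-b/a}$, and $b<a$. Moving along a meridian to $-\theta_0$ and then radially, we see that $\{|x|\le1\}$ has $g^{(N)}$-diameter bounded independently of $N$.

\smallskip
\emph{Divergence.} For large $T$, the region $-T-1\le t\le-T$ contains $J\ge ce^T$ disjoint balls of radius $e^{-T}$ in the cylinder metric, centered on the line $\theta=\theta_0$. On them $f$ is comparable to $e^{(b-\eta)T}$. Take $N$ so large that $u^{(N)}=u$ there. Each ball is then uniformly bi-Lipschitz to a Euclidean ball of radius $\rho=e^{-T(1-(b-\eta)/a)}$. By the choice of $b$ and $\eta$, $J\rho^{n+1}\to\infty$ as $T\to\infty$.

Given $k$, choose $T$ with $J(\rho/k)^{n+1}\ge k$. Let $g_k=k^{-2}g^{(N)}$, and take $x_k$ with $|x_k|=\sqrt k$. In the coordinates $x/k$ these metrics have the required form. Their masses tend to $0$, and $u_k(x_k)\to1$. For large $k$ the ball $B_{g_k}(x_k,1)$ contains all $J$ small balls, so its volume is at least $ck$.

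Use cut off coordinate functions on each small ball, and a bump of height $\rho/k$ on its central part. This gives $C$-Lipschitz functions $\varphi,\pi_1,\dots,\pi_n$, with $0\le\varphi\le1$ and
\[
\int\varphi\,d\pi_1\wedge\dots\wedge d\pi_n\ge cJ(\rho/k)^{n+1}\ge ck .
\]
Extend these functions, with the same bounds, to the common space in \eqref{flat}. By \eqref{mass} we get $ck\le C(|B(0,1)|+\mathbf M(U)+\mathbf M(V))$. Hence $\dF(B_{g_k}(x_k,1),B(0,1))\to\infty$. \qed

\end{document}
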